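\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\one}{\mathfrak{h}}
\newcommand{\vp}{\vec p}
\newcommand{\vq}{\vec q}
\newcommand{\vx}{\vec x}
\newcommand{\vv}{\vec v}
\newcommand{\vP}{\vec P}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Two-Particle Scattering and the Failure of\\ $L^1$-Asymptotic Abelianness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Commutators of localized observables are often assumed to be integrable in time. It is shown that collisions of particles contradict this assumption in $s\le 3$ space dimensions. In any relativistic local theory with non-trivial two-particle scattering, timelike commutators cannot all decay faster than $t^{-(s-1)/2}$. For massive scalar particles this rate is attained, and its coefficient is expressed by the total cross section. The same lower bound is proved for the XY model and for the Hubbard model at every non-zero coupling.
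\end{abstract}

\section{Introduction}

The decay of commutators in time has long served as a substitute for ergodicity in the theory of infinite quantum systems. Its most useful form, $L^1$-asymptotic abelianness \cite[Def.~5.4.8]{BR}, demands that
\begin{equation}\label{L1}
\int dt\,\|[A(t),B]\|<\infty
\end{equation}
for all $A,B$ from a dense subalgebra. Conditions of this type underlie proofs of return to equilibrium \cite{Ro}, derivations of the KMS condition from stability \cite{HKT,BR} and the construction of non-equilibrium steady states \cite{Ru}. They can be checked for free systems, where commutators of localized operators decay like $t^{-s/2}$ in $s$ space dimensions. Ruelle suggested that this rate is typical for localized observables of quantum lattice systems, so that (\ref{L1}) would hold for $s\ge3$ \cite[Sect.~2.1]{Ru}. On the other hand, Narnhofer has argued, from an analysis of the tracial state, that interaction destroys even the convergence of the norms to zero \cite{Na1,Na2,Na3}. We are not aware of a proof of any lower bound on the rate for general interacting theories.

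Here we prove such a bound, and it shows that (\ref{L1}) fails for localized observables in physical space. The mechanism is simple. Let $B$ create a particle near the origin at time $0$, and let $A(t)$ create one there at time $t$. The order of these operations matters if the first particle collides with the second one, traced backwards in time. This happens with probability of order $t^{1-s}$. The norm of the commutator on the vacuum is the square root of this probability, which is $1/t$ for $s=3$. Semiclassical pictures of this kind have been used for four-point functions in \cite{Fava,MFP,SS}. A link between timelike commutation and the absence of scattering is familiar for massless particles, cf.\ \cite{BF}.

Our setting is a local net $\mathcal O\mapsto\A(\mathcal O)$ of von Neumann algebras over $\R^{s+1}$, $s\ge1$, on a separable Hilbert space $\Hil$ \cite{Ar}. It is covariant under a continuous unitary representation $U$ of the Poincar\'e group and has an invariant cyclic vector $\Omega$. We write $U(x)=e^{iP\cdot x}$, $P=(H,\vP)$, $A(x)=U(x)AU(x)^{-1}$ and $A(t)=A(t,\vec 0)$. The spectral measure $E(\cdot)$ of $P$ is supported in the closure of the open forward cone $V_+$. The symbol $P=(P_0,\vP)$ also denotes the spectral variable. An operator is \emph{almost local} if it can be approximated in norm by operators localized in double cones of radius $r$, with errors decreasing faster than any power of $r$. For a test function $g$ on the Lorentz group $L^\up_+$ we put $A_g=\int d\Lambda\, g(\Lambda)U(\Lambda)AU(\Lambda)^{-1}$.

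Consider particles of masses $m_1,m_2\ge0$, assumed positive if $s=1$. Their spins and multiplicities are arbitrary. Let $\om_j(\vp)=(\vp^{\,2}+m_j^2)^{1/2}$, $\vv_j=\nabla\om_j$, and let $E_j$ be the spectral projection of $\{P_0=\om_j(\vP),\ \vP\neq0\}$. Choose $\varphi_1,\varphi_2\in C_0^\infty(\R^s\setminus\{0\})$ such that $\vv_1(\supp\varphi_1)$ and $\vv_2(\supp\varphi_2)$ are disjoint, and a function $h\in C_0^\infty(]0,\infty[)$, $h\geq 0$, of integral one. For almost local $A,B$ and $T\ne0$ define
\begin{gather}
f_j(x)=(2\pi)^{-s}\int d\vp\,\varphi_j(\vp)e^{-i\om_j(\vp)x^0+i\vp\vx},\\
A_T=\int \frac{dx}{|T|}\,h\Big(\frac{x^0}{T}\Big)f_1(x)A(x),\qquad
B_T=\int \frac{dx}{|T|}\,h\Big(\frac{x^0}{T}\Big)f_2(x)B(x).
\end{gather}
By the spectral theorem, $A_T\Omega\to\psi_1:=\varphi_1(\vP)E_1A\Omega$ and $B_T\Omega\to\psi_2:=\varphi_2(\vP)E_2B\Omega$ as $T\to\pm\infty$. We assume that two-particle collision states exist:
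\begin{enumerate}
\item[] \textbf{Condition S.} There are bounded operators $W^\pm:E_1\Hil\otimes E_2\Hil\to\Hil$ such that, for all $A,B,\varphi_1,\varphi_2$ as above and $h$ supported close enough to $1$, both $A_TB_T\Omega$ and $B_TA_T\Omega$ tend weakly to $W^\pm(\psi_1\otimes\psi_2)$ as $T\to\pm\infty$.
\end{enumerate}
For isolated mass hyperboloids this is part of the Haag--Ruelle theorem \cite{Ar}. Asymptotic conditions of this type for massless and embedded particles are treated in \cite{Bu77,DH,Dy}. The particles \emph{scatter} if $W^+\neq W^-$. Asymptotic completeness is not assumed.

\begin{theorem}\label{main} Let Condition S hold.
\begin{enumerate}
\item[(a)] If $W^+(\psi_1\otimes\psi_2)\ne W^-(\psi_1\otimes\psi_2)$, then there is a compact set $K\subset V_+$ such that
\begin{equation}\label{mean}
\liminf_{T\to\infty}\ T^{\frac{s-1}2}\int_K d\zeta\,\|[A(T\zeta),B]\Omega\|>0 .
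\end{equation}
\item[(b)] Let $\A_0$ be any set of almost local operators which is stable under the maps $A\mapsto A_g$ and for which $\A_0\Omega$ is total. If the particles scatter, then there are $A,B\in\A_0$ with
\begin{equation}\label{div}
\int_1^\infty dt\ t^{\frac{s-3}{2}}\,\|[A(t),B]\Omega\|=\infty .
\end{equation}
In particular, (\ref{L1}) fails on $\A_0$ if $s\le3$.
\item[(c)] If $s=1$ and the particles scatter, then there are local $A,B$ such that $[A(t),B]\Omega$ does not tend to zero.
\end{enumerate}
\end{theorem}

\noindent In massive free field theory the bound $\|[A(t),B]\|=O(t^{-s/2})$ holds on the set $\A_0$ obtained from the Weyl operators of test functions by algebraic operations and the maps $A\mapsto A_g$. So (\ref{div}) is an effect of interaction. Part (c) applies to the weakly coupled $\phi^4_2$ model, whose scattering is non-trivial \cite{OS,EEF}.

Theorem \ref{main} is proved in Section 2. In Section 3 we compute the exact asymptotics for a massive scalar particle. Section 4 gives the lower bound for strictly local operators in two lattice models. After the Conclusions, an Appendix supplies the stationary phase estimate used in Sections 3 and 4.

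\section{Scattering and Timelike Commutators}

The idea of the proof is to express $W^+-W^-$ by the commutator of $A_T$ with a creation operator at a large negative time. We need two lemmas.

\begin{lemma}\label{bound} Let $Q$ be the spectral projection of $H$ for a bounded interval $[0,E]$. Then $\|QA_T\|$ and $\|QB_T\|$ are bounded for $|T|\ge1$.
\end{lemma}
\begin{proof}
Let $A'=\int dt\,\gamma(t)A(t)$, where $\hat\gamma(\nu):=\int dt\,\gamma(t)e^{i\nu t}$ belongs to $C_0^\infty(]0,\infty[)$ and equals one near $\om_1(\supp\varphi_1)$. Then $A_T-A'_T$ is the operator $A$ smeared with a function whose Fourier transform is
\[
(1-\hat\gamma(p_0))\,\varphi_1(\vp)\,\hat h\big(T(p_0-\om_1(\vp))\big).
\]
This tends to zero in Schwartz space, so it suffices to bound $QA'_T$. The almost local operator $C=A'^*$ lowers the energy by a fixed positive amount. Hence all products of $n$ translates of $C$ vanish on $Q\Hil$ for some $n$. By Buchholz's estimate \cite[Lemma 2.2]{Bu90},
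\[
\int d\vx\,\|C(t,\vx)\Psi\|^2\le n\|\Psi\|^2\int d\vx\,\|[C,C^*(0,\vx)]\|,\qquad\Psi\in Q\Hil .
\]
Since the $L^2$-norm of $f_1(t,\cdot)$ is constant, the Cauchy--Schwarz inequality bounds $\|(A'_T)^*Q\|$. The same argument applies to $B_T$.
\end{proof}

\begin{lemma}\label{nondeg} For $P,\zeta\in\R^{s+1}$ put $p=(\om_1(\vp),\vp)$, $\vq=\vP-\vp$ and
\begin{equation}\label{phase}
\Phi(\la,\vp)=p\cdot\zeta+\la D(\vp),\qquad D(\vp)=P_0-\om_1(\vp)-\om_2(\vq).
\end{equation}
If $\zeta$ is not a multiple of $P$, then each critical point of $\Phi$ with $\vv_1(\vp)\ne\vv_2(\vq)$ is non-degenerate.
\end{lemma}
\begin{proof}
At such a point $D=0$ and $\nabla D=\vv_2-\vv_1\neq0$, and $\la$ is a Lagrange multiplier. Thus the Hessian of $\Phi$ is invertible if and only if the restriction of $p\cdot\zeta$ to the shell $\{D=0\}$ has a non-degenerate critical point there. For $s=1$ nothing more is needed. For $s\geq2$ we note that $P$ is timelike, since $\vv_1\ne\vv_2$. In its rest frame the shell is a sphere of positive radius, on which $p\cdot\zeta$ is a non-constant affine function. Such a function has only non-degenerate critical points.
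\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Choose $Q$ as in Lemma \ref{bound} such that $\Xi:=Q(W^+-W^-)(\psi_1\otimes\psi_2)\ne0$. Choose $c>0$ so small that
\begin{equation}\label{c}
\la/t_1<\om_2(\vq)/\om_1(\vp)
\end{equation}
for all $t_1\in\supp h$, $\la\in c\supp h$, $\vp\in\supp\varphi_1$ and $\vq\in\supp\varphi_2$. By Lemma \ref{bound} and the convergence of $A_T\Omega$ and $B_T\Omega$ in both time directions, the vectors
\[
QA_T(B_{-cT}-B_T)\Omega\quad\text{and}\quad QB_{-cT}(A_T-A_{-cT})\Omega
\]
tend to zero as $T\to\infty$. Hence Condition S implies that $Q[A_T,B_{-cT}]\Omega\to\Xi$ weakly, and
\begin{equation}\label{low}
\liminf_{T\to\infty}\|Q[A_T,B_{-cT}]\Omega\|\ge\|\Xi\|>0 .
\end{equation}

Now put $F(z)=[A(z),B]\Omega$, so that $[A(y+z),B(y)]\Omega=U(y)F(z)$. We insert the definitions of $A_T$ and $B_{-cT}$, substitute $z=T\zeta$, $y^0=-T\la$ and integrate over $\vec y$. This gives
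\begin{gather}
[A_T,B_{-cT}]\Omega=T^{s+1}\int d\zeta\,k_T(\zeta;P)F(T\zeta),\label{kernel}\\
k_T(\zeta;P)=\frac{(2\pi)^{-s}}{cT}\int d\la\,d\vp\ h(\zeta^0-\la)\,h(\la/c)\,\varphi_1(\vp)\,\varphi_2(\vP-\vp)\,e^{-iT\Phi(\la,\vp)},\notag
\end{gather}
with $\Phi$ from (\ref{phase}). On the range of $Q$ the variable $P$ lies in a compact set. With $t_1=\zeta^0-\la$, the equation $\nabla_{\vp}\Phi=0$ reads
\begin{equation}\label{zeta}
\zeta=t_1\big(1,\vv_1(\vp)\big)+\la\big(1,\vv_2(\vq)\big).
\end{equation}
On the support of the integrand the right hand side varies in a compact subset of $V_+$, because $\vv_1\ne\vv_2$. Let $K\subset V_+$ be a compact neighbourhood of this subset.

For $\zeta\notin K$ we have $|\nabla_{\vp}\Phi|\ge\mathrm{const}\,(1+|\zeta|)$ on the support. Integration by parts yields $|k_T|\le C_NT^{-N}(1+|\zeta|)^{-N}$ for every $N$. As $F$ is bounded, this region contributes $O(T^{-1})$.

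Let $\zeta\in K$. At a critical point of $\Phi$ we have (\ref{zeta}) and $P=\om_1(1,\vv_1)+\om_2(1,\vv_2)$. By (\ref{c}), $\zeta$ is not a multiple of $P$. So all critical points in the support are non-degenerate, by Lemma \ref{nondeg}. Stationary phase in $s+1$ variables \cite[Sect.~7.7]{Ho} gives $|k_T|\le CT^{-1-(s+1)/2}$, uniformly in $(\zeta,P)$ by compactness. Altogether,
\[
\|Q[A_T,B_{-cT}]\Omega\|\le C\,T^{\frac{s-1}2}\int_Kd\zeta\,\|F(T\zeta)\|+O(T^{-1}),
\]
and (\ref{mean}) follows from (\ref{low}).

(b) Suppose that the integral in (\ref{div}) is finite for all pairs from $\A_0$. Fix $A,B\in\A_0$ and let $N(g,g')$ be this integral for the pair $A_g,B_{g'}$. Consider the Fr\'echet space of test functions supported in a given compact subset of $L_+^\up$. There $N$ is a seminorm in each argument, and it is jointly lower semicontinuous by Fatou's lemma. By Baire's theorem it is bounded on some open set of pairs. Taking differences in each argument, we see that it is bounded near zero, hence on bounded sets.

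For $e=\Lambda(1,\vec0)$ we have
\[
\|[A_g(te),B_{g'}]\Omega\|=\|[A_{g(\Lambda\,\cdot)}(t),B_{g'(\Lambda\,\cdot)}]\Omega\|.
\]
The translates of $g$ and $g'$ form a bounded set when $\Lambda$ varies in a compact set. Therefore $\int_1^\infty dt\,t^{(s-3)/2}\|[A_g(te),B_{g'}]\Omega\|$ is locally bounded on the hyperboloid of unit vectors $e\in V_+$. Write $T\zeta=te$, so that $d\zeta=T^{-s-1}t^s\,dt\,de$. For any compact $K\subset V_+$ the expression in (\ref{mean}), formed with $A_g,B_{g'}$, is then at most
\[
C\int de\int_{aT}^{\infty}dt\ t^{\frac{s-3}2}\|[A_g(te),B_{g'}]\Omega\|,
\]
where $a>0$ and $e$ ranges over a compact set. This tends to zero by dominated convergence. By part (a), $W^+$ and $W^-$ agree on all vectors $\varphi_1(\vP)E_1A_g\Omega\otimes\varphi_2(\vP)E_2B_{g'}\Omega$. These vectors are total. Indeed, $g$ and $g'$ may approximate the delta function, and the set $\{\vv_1(\vp)=\vv_2(\vq)\}$ is a null set for the spectral measure, which is absolutely continuous on each mass shell by Lorentz covariance. Thus $W^+=W^-$.

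(c) By the same totality argument, part (a) applies to some local pair $A,B$. By dominated convergence there is $\zeta\in V_+$ for which $[A(T\zeta),B]\Omega$ does not tend to zero. A Lorentz transformation moves $\zeta$ to the time axis.
\end{proof}

\section{The Rate of Decay and the Total Cross Section}

In this section we assume that the spectrum of $P$ consists of $0$, a hyperboloid $H_m$ of mass $m>0$, and a subset of $\{p^2\ge M^2\}$, where $M>m$. The vacuum is unique, and $\one=E(H_m)\Hil=L^2(\R^s,d\vp)$ carries the irreducible representation of spin zero. We write $\om$ and $\vv$ for the energy and the velocity. A \emph{creation operator} is an almost local $A$ whose energy transfer is a compact subset of $]0,\infty[$ and for which $\psi_A:=A\Omega\in\one$. Then $A^*\Omega=0$ and $\psi_A$ has compact support. Moreover, $|\psi_A|^2$ is smooth, because its Fourier transform $(\Omega|[A^*,A(0,\vx)]\Omega)$ decreases rapidly.

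We recall the definition of the cross section. For $p,q\in H_m$ let $P=p+q$, $\mu=\sqrt{P^2}$ and $k=(\mu^2/4-m^2)^{1/2}$. Let $n\in S^{s-1}$ be the direction of $\vp$ in the rest frame of $P$, and $dn$ the surface measure. Then
\begin{equation}\label{rho}
d\vp\,d\vq=\rho\,dn\,dP,\qquad\rho=\om(\vp)\om(\vq)k^{s-2}/\mu ,
\end{equation}
and multiplication by $\rho^{1/2}$ identifies $\one\otimes\one$ with $L^2(dP;L^2(S^{s-1}))$. Put $R=W^+-W^-$. The operator $R^*R$ commutes with the Poincar\'e group and with the exchange of the particles. It therefore acts as $\sum_\ell\tau_\ell(\mu)\Pi_\ell$, where $\tau_\ell\geq0$ and $\Pi_\ell$ projects on the $\ell$-th partial wave, of dimension $d_\ell$. (For $s=1$ the partial waves are the even and the odd functions.) The total cross section is
\begin{equation}
\sigma(\mu)=\frac{(2\pi/k)^{s-1}}{|S^{s-1}|}\sum_\ell d_\ell\,\tau_\ell(\mu).
\end{equation}
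It vanishes almost everywhere if and only if $W^+=W^-$. We use the convention $0\cdot\infty=0$.

\begin{theorem}\label{exact} Let $A,B$ be creation operators. Let $\Delta$ be a compact set disjoint from $\mathcal N=\{\vP=0\}\cup(H_m+(m,\vec0))$. Then
\begin{multline}\label{formula}
\lim_{t\to\infty}t^{s-1}\|E(\Delta)[A(t),B]\Omega\|^2
=\int_0^1d\la\int_{p+q\in\Delta}d\vp\,d\vq\ \delta\big((1-\la)\vv(\vp)+\la\vv(\vq)\big)\\
\cdot|\vv(\vp)-\vv(\vq)|\,\sigma(\mu)\,|\psi_A(\vp)|^2|\psi_B(\vq)|^2 .
\end{multline}
\end{theorem}

\noindent Multiplied by $t^{1-s}$, the right hand side is the classical probability for the collision described in the Introduction, which takes place at time $\la t$.

We state the analytic input in a form which also covers lattices. Let $X$ be $\R^s$ or the torus $\mathbb T^s$, and let $\om$ be any smooth real function on $X$ whose critical points are non-degenerate. For $P\in\R\times X$ and a smooth, compactly supported, Hilbert space valued function $w$ on $X$ put
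\begin{gather}
D_P(\vp)=P_0-\om(\vp)-\om(\vP-\vp),\qquad\Phi_P(\la,\vp)=\om(\vp)+\la D_P(\vp),\\
I_t(w;P)=(2\pi)^{-s}\,t\int_0^1d\la\int d\vp\ e^{it\Phi_P(\la,\vp)}w(\vp).
\end{gather}
With $\vq=\vP-\vp$, the critical points of $\Phi_P$ are the solutions of
\begin{equation}\label{crit}
D_P(\vp)=0,\qquad(1-\la)\nabla\om(\vp)+\la\nabla\om(\vq)=0 .
\end{equation}
We call $P$ \emph{regular} if there are finitely many solutions $(\la_j,\vp_j)$ in $[0,1]\times X$, all non-degenerate, with pairwise distinct $\la_j\in\,]0,1[$. The following lemma is proved in the Appendix.

\begin{lemma}\label{sp} Let $C\subset X$ be compact. Every regular point has a neighbourhood $V$, on which the $(\la_j,\vp_j)$ continue smoothly, with the following property. Let $\nu$ be a finite measure on $V$. Let $w(\cdot\,;P)$ be a measurable family of smooth functions supported in $C$, with $\int d\nu\,\|w(\cdot\,;P)\|^2_{C^N}<\infty$ for all $N$. Suppose that the measures $\|w(\vp_j;P)\|^2d\nu(P)$ are absolutely continuous. Then
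\[
\lim_{t\to\infty}t^{s-1}\int d\nu\,\|I_t(w(\cdot\,;P);P)\|^2=(2\pi)^{1-s}\sum_j\int d\nu\,\frac{\|w(\vp_j;P)\|^2}{|\det\Phi_P''(\la_j,\vp_j)|}.
\]
\end{lemma}

Returning to the relativistic theory, we show that one function $w$ governs both the commutator and the scattering.

\begin{lemma}\label{duhamel} There is a function $w\in C_0^\infty(\R^s;E(\Delta)\Hil)$ such that
\begin{equation}\label{comm}
E(\Delta)[A(t),B]\Omega=I_t(w;P)+O(t^{-s/2}),
\end{equation}
and such that, for every bounded Borel function $\varphi(\vp,\vq)$ with compact support in $\{\vp\ne\vq\}$,
\begin{equation}\label{scat}
E(\Delta)R(\varphi\cdot\psi_A\otimes\psi_B)=(2\pi)^{1-s}\int d\vp\ \delta(D_P(\vp))\,\varphi(\vp,\vP-\vp)\,w(\vp).
\end{equation}
\end{lemma}

\noindent These formulas are understood fibrewise. We write $E(\Delta)\Hil=\int^\oplus_\Delta d\nu(P)\,\Hil_P$, with a finite measure $\nu$ dominating Lebesgue measure on $\Delta$; zero fibres are allowed. By Sobolev's inequality the components $w(\cdot\,;P)$ can be chosen smooth, with $\int d\nu\,\|w(\cdot\,;P)\|_{C^N}^2<\infty$ for all $N$.

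\begin{proof}
Let $F_1(t,\vx)=E(\Delta)A(t,\vx)\psi_B$ and $F_2(t,\vx)=E(\Delta)BU(t,\vx)\psi_A$. We denote by a hat the Fourier transform $\int d\vx\,e^{i\vp\vx}$, in the sense of distributions. Multiplying $\hat F_2$ by $\chi(\vp)$ amounts to replacing $\psi_A$ by $\chi(\vP)\psi_A$. Multiplying $\hat F_1$ by $\chi(\vP-\vp)$ amounts to replacing $\psi_B$ by $\chi(\vP)\psi_B$. Both rules follow from translation covariance when $\chi$ is an exponential, and by superposition when $\chi$ is a Schwartz function. They imply that $\hat F_1$ and $\hat F_2$ are supported in a fixed compact set, and that
\[
\hat F_1(t)=e^{it(H-\om(\vP-\vp))}\hat F_1(0),\qquad\hat F_2(t)=e^{it\om(\vp)}\hat F_2(0).
\]
By almost locality, the commutator $F=F_1-F_2$ and its time derivative decrease rapidly in $\vx$. Hence $\hat F(t)$ is smooth in $\vp$, and so is
\[
w:=(\partial_t-i\om(\vp))\hat F\big|_{t=0}=iD_P\hat F_1(0).
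\]
Solving the equation $(\partial_t-i\om(\vp))\hat F=e^{it(H-\om(\vP-\vp))}w$, we get
\[
\hat F(t,\vp)=e^{it\om(\vp)}\hat F(0,\vp)+t\int_0^1d\la\,e^{it\Phi_P(\la,\vp)}w(\vp).
\]
Integration over $\vp$ gives (\ref{comm}), since the first term contributes $O(t^{-s/2})$ by stationary phase.

Next, let $\varphi_1,\varphi_2\in C_0^\infty(\R^s)$ have disjoint supports. By the Haag--Ruelle theorem the vectors
\[
\Psi(t)=E(\Delta)\int d\vx\,f_1(t,\vx)A(t,\vx)\varphi_2(\vP)\psi_B
\]
tend to $E(\Delta)W^\pm(\varphi_1\psi_A\otimes\varphi_2\psi_B)$ as $t\to\pm\infty$. The rules above give
\[
\partial_t\Psi(t)=(2\pi)^{-s}\int d\vp\,\varphi_1(\vp)\varphi_2(\vP-\vp)e^{itD_P(\vp)}w(\vp).
\]
As $\nabla D_P\neq0$ on the support, this decreases rapidly in $t$. Integration over $t$ yields (\ref{scat}) for $\varphi=\varphi_1\otimes\varphi_2$. Both sides of (\ref{scat}) are linear in $\varphi$ and continuous under bounded pointwise limits with supports in a fixed compact subset of $\{\vp\ne\vq\}$. This proves the general case.
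\end{proof}

\begin{lemma}\label{cross} Let $r=dP/d\nu$. For $\nu$-almost every $P\in\Delta$ with $\mu>2m$, and for every $\vp$ with $D_P(\vp)=0$,
\begin{equation}\label{wsigma}
\|w(\vp;P)\|^2=(2\pi)^{s-1}r(P)\,\frac{k\mu}{\om(\vp)\om(\vq)}\,\sigma(\mu)\,|\psi_A(\vp)\psi_B(\vq)|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\Delta'\subset\Delta\cap\{\mu>2m\}$ be compact, let $Y\subset S^{s-1}$ be a Borel set, and let $\{\chi_i\}$ be an orthonormal basis of $L^2(Y)$ consisting of bounded functions. Take $\varphi=1_{\Delta'}(P)\chi_i(n)$ in (\ref{scat}). Since $\delta(D_P)d\vp=\rho\,dn$, the squared norms of the two sides give
\[
(2\pi)^{2-2s}\int_{\Delta'}d\nu\,\Big\|\int dn\,\chi_i\rho\,w\Big\|^2=\int_{\Delta'}dP\sum_\ell\tau_\ell\,\|\Pi_\ell(\chi_i\rho^{1/2}\psi_A\psi_B)\|^2 .
\]
We sum over $i$ and use the fact that the kernel of $\Pi_\ell$ equals $d_\ell/|S^{s-1}|$ on the diagonal. The result is
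\[
(2\pi)^{2-2s}\int_{\Delta'}d\nu\int_Ydn\,\rho^2\|w\|^2=\int_{\Delta'}dP\int_Ydn\,(k/2\pi)^{s-1}\sigma\rho\,|\psi_A\psi_B|^2 .
\]
By (\ref{rho}) this proves (\ref{wsigma}) for almost all $(P,n)$. Continuity of $\|w\|^2$ and $|\psi_A\psi_B|^2$ extends it to all $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Every $P\notin\mathcal N$ is regular. Indeed, for a solution of (\ref{crit}) with $\la\in[0,1]$ neither $\vp$ nor $\vq$ vanishes, since $P\notin H_m+(m,\vec 0)$. Hence $0<\la<1$, and $\vp,\vq$ are antiparallel and lie on the line $\R\vP$. By strict concavity, $D_P$ has at most two zeros on this line. So there are either no solutions or two, exchanged by $(\la,\vp)\to(1-\la,\vq)$. Since $\vP\ne0$, we have $\la\neq1/2$, and Lemma \ref{nondeg} with $\zeta=(1,\vec0)$ gives non-degeneracy.

For collinear momenta $k\mu=\om(\vp)\om(\vq)|\vv(\vp)-\vv(\vq)|$. We split $\Delta$ into finitely many small Borel sets and apply Lemma \ref{sp} to (\ref{comm}); absolute continuity follows from Lemma \ref{cross}. The limit in (\ref{formula}) thus exists and equals
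\begin{equation}\label{Pform}
\int_\Delta dP\sum_j\frac{|\vv(\vp_j)-\vv(\vq_j)|\,\sigma(\mu)\,|\psi_A(\vp_j)\psi_B(\vq_j)|^2}{|\det\Phi''_P(\la_j,\vp_j)|}.
\end{equation}
Writing $d\vp\,d\vq=\delta(D_P)\,d\vp\,dP$ and recalling that $D_P=\partial_\la\Phi_P$, we see that this is the right hand side of (\ref{formula}).
\end{proof}

Suppose that the energy-momentum transfers of $A$ and $B$ lie close to points $p,q\in H_m$ with $\vp=-2\vq\ne0$. Then $p+q\notin\mathcal N$, and $[A(t),B]\Omega\in E(\Delta)\Hil$ for an admissible $\Delta$. Hence $t^{(s-1)/2}\|[A(t),B]\Omega\|$ has a finite limit, and the exponent in Theorem \ref{main} (a) is optimal. The theorem also gives a bound on the time axis for individual pairs of operators.

\begin{corollary} Suppose that $\sigma$ does not vanish almost everywhere on $]2m,2M[$. Let $A,B$ be almost local operators whose wave functions $E(H_m)A\Omega$ and $E(H_m)B\Omega$ are non-zero almost everywhere. Then
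\[
\liminf_{T\to\infty}\ T^{\frac{s-3}2}\int_T^{2T}dt\,\|[A(t),B]\Omega\|>0 .
\]
\end{corollary}
\noindent Wave functions of strictly local operators are analytic, cf.\ \cite{EGM}. For them the hypothesis only means that they create the particle with non-zero probability.
\begin{proof}
Smear $A$ and $B$ in time with a Schwartz function $\gamma$ such that $\hat\gamma$ is supported in $[m/2,M]$ and positive on $[m,M[$. We obtain creation operators $A',B'$. For $2m<\mu<2M$ and small $\vP\ne0$ there are two critical points, with $\om(\vp_j),\om(\vq_j)<M$, and the maps $P\mapsto\vp_j,\vq_j$ are submersions. Hence (\ref{Pform}) is positive for $A',B'$ and a suitable $\Delta$. It remains to integrate the inequality
\[
\|[A'(t),B']\Omega\|\le\int du\,du'\,|\gamma(u)\gamma(u')|\,\|[A(t+u-u'),B]\Omega\|
\]
over $5T/4\le t\le7T/4$. The region $|u-u'|>T/4$ contributes less than any inverse power of $T$.
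\end{proof}

\section{Commutators in the XY and Hubbard Models}

The mechanism does not depend on Lorentz symmetry. We consider on $\mathbb Z^s$ the spin-$\frac12$ XY model and the Hubbard model,
\begin{gather}
H=-\sum_{\langle xy\rangle}(S^+_xS^-_y+S^-_xS^+_y),\\
H=-\sum_{\langle xy\rangle}\sum_{\alpha=\up,\dn}(c^*_{x\alpha}c_{y\alpha}+c^*_{y\alpha}c_{x\alpha})+u\sum_xn_{x\up}n_{x\dn},
\end{gather}
where $\langle xy\rangle$ runs over nearest neighbour bonds. We write $c^*_\alpha(f)=\sum_xf(x)c^*_{x\alpha}$ and $c_\alpha(f)=c_\alpha^*(f)^*$. For fermions, condition (\ref{L1}) is imposed for even $B$, see \cite{TM}.

\begin{theorem}\label{lattice} In each of the following cases there is $c>0$ such that
\[
\|[A(t),B]\|\ge c\,t^{-(s-1)/2}\qquad\text{for all sufficiently large }t.
\]
\begin{enumerate}
\item[(a)] The XY model, with $A=B=S_0^+$.
\item[(b)] The Hubbard model for any $u\ne0$, with $A=c^*_{0\up}$ and $B=c^*_{0\dn}c_{0\up}$.
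\item[(c)] The Hubbard model for any $u\neq0$ and $s\ge2$, with the gauge invariant operators $A=c^*_\up(f)c_\up(r)$ and $B=c^*_\dn(g)c_\dn(r)$, for suitable rapidly decreasing $f,g,r$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the representation built on the vector $\Omega$ with all spins down, respectively on the Fock vacuum. It satisfies $H\Omega=0$, and single particles have the energy $\eps(\vp)=-2\sum_j\cos p_j$. In the XY model put $a(f)=b(f)=\sum_xf(x)S_x^+$ and $\eta=2\sum_{|y|=1}S_0^+S_y^+\Omega$. In the Hubbard model put $a=c^*_\up$, $b=c^*_\dn$ and $\eta=u\,c^*_{0\up}c^*_{0\dn}\Omega$. In both cases a direct computation gives
\[
Ha(f)b(g)\Omega=a(\eps f)b(g)\Omega+a(f)b(\eps g)\Omega+\sum_xf(x)g(x)e^{-i\vP x}\eta .
\]
We integrate the derivative of $e^{i\tau H}a(e^{i(t-\tau)\eps}f)b(e^{-i\tau\eps}g)\Omega$ over $0\le\tau\le t$ and obtain
\begin{equation}\label{G}
G_{f,g}(t):=[a(f)(t),b(g)]_\mp\,\Omega=i\,I_t\big(\hat f(\cdot)\,\hat g(\vP-\cdot);P\big)\,\eta .
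\end{equation}
Here the bracket is the commutator for spins and the anticommutator for fermions, $\hat f(\vp)=\sum_xe^{-i\vp x}f(x)$, and $I_t$ is formed with $\om=\eps$.

Let $\vp_*=(\pi/2,0,\dots,0)$, $\vq_*=(-\pi/6,0,\dots,0)$ and $P_*=(\eps(\vp_*)+\eps(\vq_*),\vp_*+\vq_*)$. We claim that $P_*$ is regular. The first equation in (\ref{crit}) reads
\[
2\sqrt3\cos(p_1-\pi/6)=\sqrt3+4\sum_{j\ge2}(1-\cos p_j).
\]
It implies $\sin p_1+\sin q_1=\cos(p_1-\pi/6)>0$, so the second equation excludes $\la=1/2$. Its other components, $(1-2\la)\sin p_j=0$, then force $p_j=0$ for $j\ge2$, since $p_j=\pi$ violates the first equation. The solutions are therefore $(2/3,\vp_*)$ and $(1/3,\vq_*)$. The Hessian determinant is $-9(2-4\la)^{s-1}\ne0$, which proves the claim.

Next we check that the spectral measure of $\eta$ has an absolutely continuous part in every neighbourhood of $P_*$. At fixed $\vP$, the free two-particle Hamiltonian $H_0$ is multiplication by $\eps(\vp)+\eps(\vP-\vp)$, and coinciding positions correspond to the constant function $1$, normalized to unit length. Let $m_0(z)=(1|(H_0-z)^{-1}1)$. Since $\nabla D_{P_*}(\vp_*)\ne0$, we have $\operatorname{Im}m_0(P_0+i0)>0$ for almost all $P$ near $P_*$. In the Hubbard model $H=H_0+u|1)(1|$ and $\eta=u1$. In the XY model $H$ is the compression of $H_0$ to the symmetric functions orthogonal to $1$, and $\eta$ is a non-zero multiple of the projection of $H_01$ on this space. By the resolvent identity, respectively the Schur complement formula, $(\eta|(H-z)^{-1}\eta)$ is a positive multiple of
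\[
\frac{m_0(z)}{1+u\,m_0(z)},\qquad\text{respectively of}\qquad(1|H_01)-z-\frac1{m_0(z)} .
\]
In both cases the boundary value has positive imaginary part for almost all $P$ near $P_*$, as required.

We apply Lemma \ref{sp} to (\ref{G}), with $\nu$ this absolutely continuous part. For smooth $\hat f,\hat g$ with $\hat f(\vp_*)\hat g(\vq_*)\ne0$ it gives
\begin{equation}\label{Glow}
\liminf_{t\to\infty}t^{\frac{s-1}2}\|G_{f,g}(t)\|>0 .
\end{equation}
The choice $f=g=\delta_0$ proves (a).

For (b) let $f_t=e^{it\eps}\delta_0$. Particles of equal spin do not interact, so $A(t)A\Omega=c^*_\up(f_t)c^*_{0\up}\Omega$. Consequently
\[
[A(t),B]A\Omega=G_{\delta_0,\delta_0}(t)-f_t(0)\,c^*_{0\dn}c^*_{0\up}\Omega .
\]
As $f_t(0)=O(t^{-s/2})$, the assertion follows from (\ref{Glow}).

For (c) let $\hat f,\hat g,\hat r$ be smooth bumps with small supports around $\vp_*$, $\vq_*$ and $(0,\pi/2,0,\dots,0)$, where $\|r\|=1$. The corresponding velocities are close to $2e_1$, $-e_1$ and $2e_2$. For the pairs $(f,r)$, $(r,g)$ and $(r,r)$ the second equation in (\ref{crit}) has no solution on the support. Hence $G_{f,r}$, $G_{r,g}$ and $G_{r,r}$ decrease rapidly; we write $\simeq$ for equality up to such terms. Put $a_1=a(f)(t)$, $a_2=a(r)(t)$, $b_1=b(g)$ and $b_2=b(r)$, so that $A(t)=a_1a_2^*$ and $B=b_1b_2^*$. The numbers of particles of each spin are conserved. For $\Psi=a_2b_2\Omega$ we therefore get
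\begin{gather*}
BA(t)\Psi=b_1b_2^*a_1b_2\Omega\simeq-b_1a_1\Omega,\\
A(t)B\Psi\simeq-a_1a_2^*b_1a_2\Omega\simeq a_1b_1\Omega .
\end{gather*}
Thus $[A(t),B]\Psi\simeq G_{f,g}(t)$ with $\|\Psi\|\le1$, and (\ref{Glow}) applies.
\end{proof}

\section{Conclusions}

We have shown that a single two-particle collision slows the decay of timelike commutators from $t^{-s/2}$ to $t^{-(s-1)/2}$ at best. In three space dimensions this is just enough to destroy integrability. The conclusion holds for relativistic theories with non-trivial two-particle scattering, for the XY model, and for the Hubbard model at arbitrarily weak coupling. So the rate suggested in \cite{Ru} does not hold in these standard lattice models, and hypothesis (\ref{L1}) cannot be imposed on their local observables for $s\le3$.

Our bounds concern local and almost local operators. For $s=1$ they show that the commutators do not tend to zero, a statement which passes to every norm dense subalgebra. For $s=2,3$ we have not excluded that (\ref{L1}) holds on some dense subalgebra of operators with slowly decaying tails. For $s\ge4$ our lower bound is compatible with integrability. Nor have we decided whether $\|[A(t),B]\|$ tends to zero at all for $s\ge2$. These questions seem to require states with an unbounded number of particles.

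\appendix
\section{Proof of Lemma \ref{sp}}

Let $P_*$ be regular. By the implicit function theorem and compactness, the critical points continue smoothly to a neighbourhood $V$ of $P_*$, and no others appear in $[0,1]\times C$. We shrink $V$ when necessary.

There are no solutions of (\ref{crit}) with $\la=0$ or $\la=1$. Hence $D_{P_*}$ does not vanish at the critical points of $\om(\cdot)$ and of $\om(\vP_*-\cdot)$, of which only finitely many lie in $C$. Choose $\chi\in C_0^\infty(X)$ equal to one near these points, such that $|D_P|$ is bounded away from zero on $\supp\chi$ for $P\in V$. In $I_t(\chi w;P)$ the integral over $\la$ can be computed:
\[
I_t(\chi w;P)=(2\pi)^{-s}\int d\vp\ \frac{\chi(\vp)w(\vp)}{iD_P(\vp)}\Big(e^{it(P_0-\om(\vP-\vp))}-e^{it\om(\vp)}\Big).
\]
Both phases have only non-degenerate critical points, so this is $O(t^{-s/2})\|w\|_{C^N}$ for some $N$.

On the support of $(1-\chi)w$ the gradient $\nabla_{\vp}\Phi_P$ is bounded away from zero for $\la$ near $0$ and near $1$. Integration by parts in $\vp$ shows that a smooth cutoff in $\la$ may be inserted there, at the cost of a rapidly decreasing error. The remaining amplitude has compact support in $]0,1[\,\times X$ and equals $w$ at the critical points. Stationary phase in $s+1$ variables \cite[Thms.~7.7.5, 7.7.6]{Ho}, applied to the scalar products of $w$ with unit vectors, now gives
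\[
I_t(w;P)=(2\pi t)^{\frac{1-s}2}\sum_j\frac{\epsilon_j\,e^{it\theta_j(P)}\,w(\vp_j)}{|\det\Phi_P''(\la_j,\vp_j)|^{1/2}}+O(t^{-s/2})\|w\|_{C^N},
\]
uniformly in $P\in V$. Here the $\epsilon_j$ are constants of modulus one, and $\theta_j(P)=\Phi_P(\la_j,\vp_j)$.

We take the squared norm, multiply by $t^{s-1}$ and integrate with respect to $\nu$. The error term drops out in the limit, and the diagonal terms give the asserted expression. Each cross term is the integral of $e^{it(\theta_i-\theta_j)}$ against a finite complex measure, which is absolutely continuous by hypothesis. Since $\partial(\theta_i-\theta_j)/\partial P_0=\la_i-\la_j\ne0$, it tends to zero by the Riemann--Lebesgue lemma.\qed

\end{document}
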